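# Laughlin states of laser-dressed bosons beyond the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the non-adiabatic deformation of the Laughlin state of two-level bosons in a geometric gauge field can be compensated by a scalar potential, for any number of atoms. For a plane wave with a weak detuning gradient, a retuned harmonic trap makes the ground state of the complete Hamiltonian approach a Laughlin state at every Rabi frequency above the recoil energy. For a general laser configuration we find the exact ground states of the first-order non-adiabatic Hamiltonian. In optical flux lattices the residual interaction energy per atom falls as the inverse fourth power of the coupling, uniformly in the system size, and this power is optimal.

## I. INTRODUCTION

A neutral atom that follows a position-dependent dressed state moves like a charge in a magnetic field [1]. For repulsive bosons this offers a route to the Laughlin state, an exact ground state of the contact interaction in the lowest Landau level (LLL) [2]. The atom follows the dressed state perfectly only at infinite laser intensity, so one needs to know what remains at finite intensity.

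Juliá-Díaz *et al.* [3] studied this question by exact diagonalization, mainly for $N=4$ atoms, to first order in the inverse Rabi frequency $1/\Omega_0$. They found a squared overlap above 0.8 with the Laughlin state for $\hbar\Omega_0\gtrsim80E_{\rm R}$, where $E_{\rm R}$ is the recoil energy. At weaker coupling the overlap dropped, and they described the ground state by admixing a factor $\sum_i z_i^2$. Reference [4] extended this study to Pfaffian states and quasiholes.

Later work has concentrated on optical flux lattices [5]. Sommer and Cooper [6] flattened their bands with a scalar potential, and constructed a lattice of exact Aharonov–Casher form [7] in the adiabatic limit. Such bands broaden at finite coupling [8], a regime in which Laughlin-type states have been studied numerically [5,6,9]. We know of no exact or rigorous result for Laughlin states in these schemes beyond the adiabatic limit.

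Here we obtain three such results, each for arbitrary $N$.

1. In the setup of Ref. [3], with a retuned trap, the ground state tends to a Laughlin state for every $\hbar\Omega_0>E_{\rm R}$ as the detuning gradient is reduced. We use neither an expansion in $1/\Omega_0$ nor an LLL projection.
2. For any laser configuration with a positive effective mass, a local choice of the scalar potential gives the first-order Hamiltonian exact generalized Laughlin ground states.
3. In flux lattices these states describe the complete Hamiltonian up to an energy per atom of fourth order in the inverse coupling, also in the thermodynamic limit.

Several ingredients come from earlier work. The non-adiabatic correction to the mass appears in Refs. [10,11], and was interpreted as a curved metric in Ref. [12]. The link between ideal bands and holomorphic coordinates on a curved surface is due to Ref. [13]. Reference [14] derived the Laughlin state rigorously for one-component particles in a uniform field.

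Section II defines the model. Section III treats the trapped cloud, and Sec. IV gives the analytical ground states for general configurations. We conclude in Sec. V. The estimates for flux lattices are in the Appendix.

## II. THEORETICAL MODEL

With $\hbar=M=1$, the Hamiltonian of $N\ge2$ two-level bosons in two dimensions is

$$H=\sum_i h_i+\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad h=\frac{p^2}{2}+V(\mathbf r)+H_{\rm AL}(\mathbf r).\tag{1}$$

The atom–laser coupling $H_{\rm AL}$ is a smooth $2\times2$ matrix with eigenvalues $\pm\Omega(\mathbf r)/2$, where $\Omega>0$. As in Ref. [3], we neglect spontaneous emission and are free to choose the scalar potential $V$.

The interaction is independent of the internal state. It equals $g/(\pi r_0^2)$ for $r<r_0\le1/2$ and vanishes otherwise, so it is a contact interaction of strength $g>0$ with a finite range. Throughout, $c$ and $C$ denote positive constants that may depend on $g$ and may change from line to line.

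Let $\|\phi\|_{H^1}^2=\|\phi\|^2+\|\nabla\phi\|^2$. Hölder's inequality and the Sobolev bound $\|\phi\|_q^2\le Cq\|\phi\|_{H^1}^2$ [15], taken at $q=2+|\ln r_0|$, give

$$\int v|\phi|^2\le C|\ln r_0|\,\|\phi\|_{H^1}^2.\tag{2}$$

We expand a spinor as $\psi=a_1|\psi_1\rangle+a_2|\psi_2\rangle$ in the upper and lower dressed states, and define

$$\tilde{\mathbf D}=\nabla+\langle\psi_1|\nabla\psi_1\rangle,\qquad \mathbf D=\nabla+\langle\psi_2|\nabla\psi_2\rangle,\qquad \mathbf u=\langle\psi_1|\nabla\psi_2\rangle .$$

The geometric field is $B=i[D_x,D_y]=-2\,{\rm Im}(\bar u_xu_y)$. The blocks of $h$ are

$$H_{11}=-\tfrac12\tilde{\mathbf D}^2+\tfrac12|\mathbf u|^2+V+\tfrac\Omega2,\qquad H_{22}=-\tfrac12\mathbf D^2+\tfrac12|\mathbf u|^2+V-\tfrac\Omega2,$$

$$H_{12}=H_{21}^\dagger=-\mathbf u\cdot\mathbf D-\sigma,\qquad \sigma=\tfrac12\big(\nabla+\langle\psi_1|\nabla\psi_1\rangle-\langle\psi_2|\nabla\psi_2\rangle\big)\cdot\mathbf u .$$

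The first-order non-adiabatic Hamiltonian is $H^{\rm eff}=H_{22}-H_{21}\Omega^{-1}H_{12}$. With $K=H_{11}-\Omega$, completing the square gives the exact identity

$$\langle\psi|h|\psi\rangle=\langle a_2|H^{\rm eff}|a_2\rangle+\|\Omega^{1/2}a_1+\Omega^{-1/2}H_{12}a_2\|^2+\langle a_1|K|a_1\rangle.\tag{3}$$

The configuration of Ref. [3] is, in the basis $\{|{\rm e}\rangle,|{\rm g}\rangle\}$,

$$H_{\rm AL}=\frac{\Omega_0}{2}\begin{pmatrix}x/w&e^{iky}\\e^{-iky}&-x/w\end{pmatrix}.\tag{4}$$

For it we write $E_{\rm R}=k^2/2$, $\epsilon=E_{\rm R}/\Omega_0$ and $B_0=k/2w$.

## III. GROUND STATE PROPERTIES OF THE TRAPPED CLOUD

### A. Choice of the trap

For Eq. (4) we use the basis $|\pm\rangle=(e^{iky/2}|{\rm e}\rangle\pm e^{-iky/2}|{\rm g}\rangle)/\sqrt2$. Up to a constant,

$$h=\frac{p^2}2+V+\Omega_0\begin{pmatrix}1&t\\t&0\end{pmatrix},\qquad t=\frac{\epsilon p_y+B_0x}{k}.$$

Completing the square in this basis gives

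$$\langle\psi|h|\psi\rangle=\langle\psi|h_0|\psi\rangle+\Omega_0\|\psi_++t\psi_-\|^2+\Omega_0\|t\psi_+\|^2,\tag{5}$$

where $h_0=p^2/2+V-\Omega_0t^2$ acts in the same way on both components. Thus $h_0$ is an exact lower bound for $h$ at any coupling.

For $\epsilon<1$ we set $Y=y/\sqrt{1-\epsilon}$ and $\zeta=x+iY$, and measure lengths in units of $\ell=(1-\epsilon)^{1/4}B_0^{-1/2}$. Then

$$h_0=\tfrac12p_x^2+\tfrac12(p_Y-x)^2+V-\frac{x^2}{2\epsilon}.$$

We choose the harmonic trap

$$V=\frac{x^2}{2\epsilon}+\frac{\delta(1+\delta)}{2}\,|\zeta|^2,\qquad\delta>0 .\tag{6}$$

After its zero-point energy is subtracted, $h_0$ is the Fock–Darwin oscillator $(1+\delta)n_++\delta n_-$. Here $n_+$ and $n_-$ count cyclotron and guiding-center quanta. The associated Laughlin state is

$$\Psi_{\cal L}\propto\prod_{i<j}(\zeta_i-\zeta_j)^2\prod_i e^{-(1+2\delta)|\zeta_i|^2/4+ix_iY_i/2},\tag{7}$$

with oscillator energy $E_{\cal L}=\delta N(N-1)$.

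Let $\Pi_{ij}$ project onto the oscillator ground state of the relative motion of atoms $i$ and $j$. In the LLL, ${\cal V}=\sum_{i<j}\Pi_{ij}$ is proportional to the contact interaction. On symmetric polynomials of degree at most $N(N-1)$, its kernel is spanned by the Laughlin polynomial [2]. Let $\gamma_N>0$ be the smaller of 1 and its lowest nonzero eigenvalue on this finite-dimensional space.

**Theorem 1.** *Fix $g>0$ and $0<\epsilon<1$. There are constants $c,C$, depending only on $g$ and $\epsilon$, such that for $0<\delta\le c\gamma_N/(N^3|\ln r_0|)$ every ground state of $H$ in the trap (6) satisfies*

$$1-F\le\frac C\delta\left(\frac{N^3}{k^2}+N^2r_0^4\right).\tag{8}$$

*Here $F$ is its squared overlap with $\Psi_{\cal L}\otimes|-\rangle^{\otimes N}$.*

In physical units, $k$ and $r_0$ stand for $k\ell$ and $r_0/\ell$. For given $N$, laser and interaction, reducing the detuning gradient sends $\ell\to\infty$. With $\delta$ at the top of its window,

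$$1-F=O\!\left(\frac{\ln k\ell}{(k\ell)^2}\right).$$

The ground state is unique once the right side of Eq. (8) is below 1.

The next three subsections prove the theorem. We may assume that the right side of Eq. (8) is below 1, and hence that $N\le k^2$.

### B. Energy spectrum

Let $H_0=\sum_ih_{0,i}+\sum_{i<j}v_{ij}$ and $N_\pm=\sum_in_{\pm,i}$. We first bound $H_0$ from below.

Consider the relative motion of one pair, with the gauge phase of Eq. (7) removed. The potential $v$ dominates its restriction $v_0$ to the disk $|\zeta|<r_0$. Both $v_0$ and $n_+^{\rm rel}$ conserve the relative angular momentum, and $\Pi_{ij}$ acts only in the sector where this vanishes.

In that sector $n_+^{\rm rel}=n_-^{\rm rel}$. Write a state as $\phi=\alpha\phi_0+\phi'$, with $\phi_0$ the oscillator ground state and $\phi'\perp\phi_0$. Then $\|\phi'\|_{H^1}^2\le C\langle n_+^{\rm rel}\rangle$, and Eq. (2) gives

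$$c|\alpha|^2\le\int v_0|\alpha\phi_0|^2\le2\int v_0|\phi|^2+C|\ln r_0|\langle n_+^{\rm rel}\rangle .$$

We sum over pairs and use $\sum_{i<j}n^{\rm rel}_{+,ij}\le NN_+/2$. The result is

$$H_0\ge\tfrac12N_++\delta N_-+g_*{\cal V},\qquad g_*=\frac{c}{N|\ln r_0|}.$$

The three operators on the right commute. The condition on $\delta$ ensures that

$$E_{\cal L}+\delta\le\delta N^2\le\min(1/2,\;g_*\gamma_N).$$

A common symmetric eigenstate orthogonal to $\Psi_{\cal L}$ has $N_+\ge1$, or $N_->N(N-1)$, or ${\cal V}\ge\gamma_N$. On symmetric spatial wave functions, therefore,

$$H_0\ge E_{\cal L}+\delta-\delta|\Psi_{\cal L}\rangle\langle\Psi_{\cal L}|.\tag{9}$$

On spatial wave functions of any symmetry, $H_0\ge0$.

### C. Interaction energy and upper bound

Let $T\phi=\phi|-\rangle-t\phi|+\rangle$, and take the trial state $\Phi=T_1\cdots T_N\Psi_{\cal L}$. It annihilates the first square in Eq. (5).

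Let $\Xi_i$ be the same product with $T_i$ omitted, so that $\|\Xi_i\|\le\|\Phi\|$. In $\Xi_i$, atom $i$ has $n_+=0$ and $n_-\le2N-2$. Both $kt$ and $k[h_0,t]$ are linear in the ladder operators, with bounded coefficients. Hence

$$\Big\langle\Phi\Big|\sum_ih_{0,i}-E_{\cal L}\Big|\Phi\Big\rangle=\sum_i\big\langle t_i\Xi_i\big|[h_{0,i},t_i]\Xi_i\big\rangle\le\frac{CN^2}{k^2}\|\Phi\|^2 .$$

The last term of Eq. (5) contributes

$$\Omega_0\sum_i\|t_i^2\Xi_i\|^2\le\frac{CN^3}{k^2}\|\Phi\|^2 .$$

For the interaction of atoms 1 and 2, let $\Xi$ be the product with $T_1$ and $T_2$ omitted. Up to signs, the four internal components of the pair are $\Xi$, $t_1\Xi$, $t_2\Xi$ and $t_1t_2\Xi$.

In $\Xi$ the pair is in the LLL with relative angular momentum at least 2. The probability of $r_{12}<r_0$ is then at most $Cr_0^6$, and the interaction energy is at most $Cr_0^4\|\Phi\|^2$.

The other three components have squared norm at most $CNk^{-2}\|\Phi\|^2$. In each of them, atom 1 lies in the two lowest Landau levels. There $|\phi(\mathbf r)|^2\le C\|\phi\|^2$, so the expectation of $v$ is at most a constant times the squared norm.

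Summing over pairs, we find that the ground state energy obeys

$$E_0\le E_{\cal L}+R,\qquad R=C\left(N^3/k^2+N^2r_0^4\right).\tag{10}$$

### D. Overlap with the Laughlin state

We may assume $R\le\delta$, so that $E_0\le\delta N^2$. Let $p_+$ be the probability, in the ground state, that some atom is in $|+\rangle$. We apply

$$\|\psi_+\|^2\le2\|\psi_++t\psi_-\|^2+2\|t\psi\|^2,\qquad t^2\le Ck^{-2}(1+h_0/\delta)$$

to each atom. Equation (5) then gives

$$p_+\le\frac{2E_0}{\Omega_0}+\frac{C}{k^2}\left(N+\frac{E_0}{\delta}\right)\le\frac{CN^2}{k^2}.$$

The component with all atoms in $|-\rangle$ is spatially symmetric, so Eq. (9) applies to it. Thus

$$E_0\ge(E_{\cal L}+\delta)(1-p_+)-\delta F.$$

With Eq. (10), this yields $\delta(1-F)\le R+C\delta N^4/k^2$. Since $\delta N\le1$, Eq. (8) follows. ∎

### E. Comparison with the untuned trap

For $kw\gg1$, the harmonic part of the potential of Ref. [3] is

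$$V=\tfrac12\omega_0^2r^2+\tfrac12B_0^2(1+1/\epsilon)x^2,\qquad \omega_0^2=B_0^2\,\frac{1-\eta^2}{4\eta^2},$$

where $\eta$ is their field strength parameter. In $h_0$ this leaves the spring constants $\omega_0^2-\epsilon B_0^2/(1-\epsilon)$ along $x$ and $(1-\epsilon)\omega_0^2$ along $Y$.

For their values $\epsilon=1/40$ and $\eta=0.942$, the first is reduced by about 80%. At harmonic order, the cloud therefore sits in a strongly elliptic trap. The part of that trap which raises the angular momentum is $\sum_i\zeta_i^2$, the factor in their ansatz. Equation (6) removes this ellipticity.

## IV. ANALYTICAL REPRESENTATION OF THE GROUND STATE FOR GENERAL LASER CONFIGURATIONS

### A. Exact solution of the effective Hamiltonian

The inverse mass tensor of $H^{\rm eff}$ is

$$m_{\mu\nu}=\delta_{\mu\nu}-\frac{2\,{\rm Re}(\bar u_\mu u_\nu)}{\Omega}.$$

We assume that it is uniformly positive, and set $\mathbf e=m^{1/2}(1,i)^T/\sqrt2$.

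The equation $\mathbf e\cdot\nabla\zeta=0$ is a uniformly elliptic Beltrami equation. It has a solution $\zeta(\mathbf r)$ that is an orientation-preserving diffeomorphism of the plane onto $\mathbb C$ [16]. For periodic $m$, this isothermal coordinate is a linear function plus a periodic one.

**Theorem 2.** *With the potential $V$ of Eq. (13) below, $H^{\rm eff}=Q^\dagger Q$ with $Q=\mathbf e\cdot\mathbf D+s(\mathbf r)$. The energy of $\sum_iH_i^{\rm eff}+g\sum_{i<j}\delta(\mathbf r_i-\mathbf r_j)$, evaluated on smooth symmetric functions, is nonnegative. In the plane it vanishes exactly on the normalizable functions*

$$\Psi=G(\zeta_1,\dots,\zeta_N)\prod_{i<j}(\zeta_i-\zeta_j)^2\prod_i\chi(\mathbf r_i),\tag{11}$$

*where $G$ is entire and symmetric, and $\chi$ is a fixed nowhere vanishing solution of $Q\chi=0$. On a torus with $N_\phi=\int B/2\pi=2N$ flux quanta, $\ker Q$ has dimension $N_\phi$, and there are exactly two zero-energy states.*

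*Proof.* The current $\mathbf j={\rm Im}(\bar a\,\mathbf Da)$ satisfies

$$\partial_xj_y-\partial_yj_x=2\,{\rm Im}(\overline{D_xa}\,D_ya)-B|a|^2 .$$

Take any complex vector field $\mathbf f$ and complex function $b$, and put $\kappa={\rm Im}(\bar f_xf_y)$. Expanding the square and integrating by parts, we obtain

$$\|(\mathbf f\cdot\mathbf D+b)a\|^2=\int\Big[{\rm Re}(\bar f_\mu f_\nu)\overline{D_\mu a}\,D_\nu a+\mathbf J[\mathbf f,b]\cdot\mathbf j+W[\mathbf f,b]\,|a|^2\Big],\tag{12}$$

with

$$\mathbf J[\mathbf f,b]=(-\partial_y\kappa,\partial_x\kappa)-2\,{\rm Im}(\bar b\,\mathbf f),\qquad W[\mathbf f,b]=|b|^2-\kappa B-\nabla\cdot{\rm Re}(\bar b\,\mathbf f).$$

Apply this to $(\mathbf e,s)$ and to $(\mathbf e',s')=\Omega^{-1/2}(\mathbf u,\sigma)$, and add the results. Since ${\rm Re}(\bar e_\mu e_\nu)=m_{\mu\nu}/2$, the leading terms sum to $\frac12|\mathbf Da|^2$.

The current terms cancel if $\mathbf J[\mathbf e,s]=-\mathbf J[\mathbf e',s']$. At each point these are two real linear equations for the complex number $s$. They have a unique solution, because ${\rm Re}\,\mathbf e$ and ${\rm Im}\,\mathbf e$ are linearly independent. We now choose

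$$V=\frac\Omega2-\frac{|\mathbf u|^2}2+W,\qquad W=W[\mathbf e,s]+W[\mathbf e',s'] .\tag{13}$$

Then $Q^\dagger Q+H_{21}\Omega^{-1}H_{12}=-\frac12\mathbf D^2+W=H_{22}$, which is the factorization.

In the coordinate $\zeta$, the equation $Q\chi=0$ is an inhomogeneous Cauchy–Riemann equation for $\ln\chi$, so it has a global solution. Since $Q(f\chi)=(\mathbf e\cdot\nabla f)\chi$, the zero modes of $Q$ are $\chi$ times holomorphic functions of $\zeta$.

The many-body energy is a sum of nonnegative terms. It vanishes exactly when $\Psi/\prod_i\chi(\mathbf r_i)$ is holomorphic and vanishes whenever two atoms coincide. Bose symmetry makes these zeros double, which gives Eq. (11).

On the torus, $Q$ defines a holomorphic line bundle of degree $N_\phi$. Its sections are $\chi$ times the $N_\phi$ theta functions of $\zeta$. For $N_\phi=2N$, the symmetric products that vanish at coincidence form a two-dimensional space [17]. Its elements are $\prod_{i<j}\vartheta_1(\zeta_i-\zeta_j)^2$ times a theta function of $\sum_i\zeta_i$. ∎

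The potential (13) is an explicit local expression in the laser field and its derivatives. At infinite coupling $W\to-B/2$, which is the Aharonov–Casher condition. The proof also holds with a constant $\Omega_0$ in the denominator of $H^{\rm eff}$, as used in Ref. [3].

### B. Plane wave

For Eq. (4), let $\cos\theta=x/\sqrt{x^2+w^2}$. Then $\mathbf u=(\sin^2\theta/2w,\,-ik\sin\theta/2)$, and $m$ is diagonal. Without expanding in $x/w$, we find

$$\zeta=\int_0^x\left[\frac{1-\epsilon\sin^3\theta}{1-\epsilon\sin^5\theta/(kw)^2}\right]^{1/2}dx'+iy .\tag{14}$$

Theorem 2 applies for all $\Omega_0>E_{\rm R}$ and $kw\ge1$. Near $x=0$ and for $kw\gg1$, this coordinate is proportional to the one in Eq. (7).

One can take $\chi=\chi(x)$. Since $s\to0$ and $m\to1$ at large $|x|$, we have $|\chi|=e^{-k|x|/2+o(|x|)}$. Let $f(\zeta)=\int e^{q\zeta}\hat f(q)\,dq$, with $\hat f$ smooth and compactly supported in $|q|<k/2$. By Plancherel's theorem all the functions $\zeta^nf\chi$ are square integrable. The choice $G=\prod_if(\zeta_i)$ thus gives normalizable exact ground states for every $N$.

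### C. Flux lattices and the thermodynamic limit

We return to the complete Hamiltonian (1). Let $H_{\rm AL}$ be $\Lambda$ times a fixed periodic matrix, so that $\Omega=\Lambda\,\omega(\mathbf r)$, and let the mean field $\bar B$ be positive. Lengths are now in units of the lattice spacing. We take a torus of whole unit cells with $N_\phi=2N$.

We dress each $a\in{\cal Z}=\ker Q$ with an upper component,

$$Ta=(Sa,\,a),\qquad S=-\left(\Omega^{-1}-\Omega^{-1}K\Omega^{-1}\right)H_{12},\tag{15}$$

where $K=-\frac12\tilde{\mathbf D}^2+W$. Let $P$ be the orthogonal projector onto the band $T{\cal Z}$. Let $\Pi$ project onto the span of the states $T^{\otimes N}\Psi$, with $\Psi$ a zero-energy state of Theorem 2. We put

$${\cal E}=\Lambda^{-4}+r_0^4 .$$

**Theorem 3.** *There is a threshold $\Lambda_0$, and for $\Lambda\ge\Lambda_0$ a periodic potential $V_\Lambda$, both independent of the torus, with the following properties.*

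*(a) In the ground state of $H$, the interaction energy per atom and the fraction of atoms outside $T{\cal Z}$ are at most $C{\cal E}$. The constant $C$ does not depend on $N$ or on the torus.*

*(b) With constants $c_N,C_N$ that depend on the torus,*

$$\Pi H\Pi\le CN{\cal E},\qquad H\ge\frac{c_N}{|\ln r_0|}(1-\Pi)-C_N{\cal E}.$$

*In particular, the two lowest eigenstates have weight at most $C_N{\cal E}|\ln r_0|$ outside the generalized Laughlin doublet.*

*(c) Fix the torus. Let $I_\Lambda$ be the smallest contact interaction energy of $N$ bosons in the span of the lowest $N_\phi$ eigenfunctions of $h$. For $V=V_\Lambda$ one has $I_\Lambda\le C_N\Lambda^{-4}$. For every family of potentials with $\sup|V-V_\Lambda|\to0$, one has $\liminf_{\Lambda\to\infty}\Lambda^4I_\Lambda>0$.*

The proof is in the Appendix. Part (a) carries the nearly vanishing interaction energy seen in Ref. [3] to systems of arbitrary size. Part (c) shows that no further adjustment of the potential around its Aharonov–Casher limit can improve the fourth power.

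## V. SUMMARY AND CONCLUSIONS

The leading non-adiabatic correction changes the complex coordinate in which the Laughlin state is written. Its other effects can be absorbed by a scalar potential and a one-body factor. For the plane wave, a harmonic trap is enough, and the condition on the laser becomes $\hbar\Omega_0>E_{\rm R}$ for every $N$. For general configurations the tuned first-order Hamiltonian has exact Laughlin ground states. In flux lattices the unavoidable contact energy is of order $\Lambda^{-4}$.

These results have limits. We have not evaluated the constants, so Theorem 1 does not certify a fidelity at the parameters of Ref. [3]. Its weak-gradient limit also lowers the energy scales. The window for $\delta$ and the powers of $N$ are not claimed to be optimal. Finally, we do not prove a many-body gap uniform in $N$, such as the one recently established for the fermionic pseudopotential model [18].

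## APPENDIX: PROOF OF THEOREM 3

Constants without an index are independent of the torus and of $\Lambda\ge\Lambda_0$. A periodic differential operator is called $O(\Lambda^{-n})$ if its coefficients and their derivatives are of that order.

### 1. Uniform estimates

By construction, $Q=Q_\infty+O(\Lambda^{-1})$ with $Q_\infty=(D_x+iD_y)/\sqrt2$, and $W=O(1)$.

Write $B=\bar B+\nabla^2\varphi$ with $\varphi$ periodic. Then $Q_\infty=e^{-\varphi}\bar Qe^{\varphi}$, where $\bar Q$ belongs to the uniform field and $\bar Q\bar Q^\dagger\ge\bar B$ [7]. Hence $\|Q_\infty^\dagger a\|\ge c\|a\|$.

The quantities $2\|Q_\infty a\|^2$ and $2\|Q_\infty^\dagger a\|^2$ equal $\|\mathbf Da\|^2\mp\int B|a|^2$. The last bound therefore also controls the $H^1$ norm, and it persists for $Q^\dagger$ at large $\Lambda$. Since $Q^\dagger Q$ and $QQ^\dagger$ have the same nonzero spectrum,

$$\|Qa\|\ge c\|a\|_{H^1}\qquad(a\perp{\cal Z}).\tag{A1}$$

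Interior elliptic regularity gives, for derivatives of any fixed order $n$,

$$|\mathbf D^na(\mathbf r)|^2\le C\int_{|\mathbf r'-\mathbf r|<1}|a|^2\qquad(a\in{\cal Z}).\tag{A2}$$

An operator that is $O(\Lambda^{-n})$ thus has norm at most $C\Lambda^{-n}$ on $\cal Z$. Also, $P$ is bounded from $L^2$ to $H^1$.

### 2. The potential $V_\Lambda$

With the potential (13), direct substitution gives, for $a\in{\cal Z}$,

$$hTa=\Big((K\Omega^{-1})^2H_{12}a,\;\;H_{21}\Omega^{-1}K\Omega^{-1}H_{12}a\Big).$$

Both entries are $O(\Lambda^{-2})$. Hence $\langle Ta|h|Ta\rangle=\langle a|{\cal M}a\rangle$ for a differential operator ${\cal M}=O(\Lambda^{-2})$.

The principal symbols of $Q$ and $Q^\dagger$ are linearly independent. By induction on the order, we can therefore write

$${\cal M}=W_2+Q^\dagger{\cal M}'+{\cal M}''Q,$$

where $W_2=O(\Lambda^{-2})$ is a periodic function. The last two terms drop out on $\cal Z$. Since the energy is real, $\langle Ta|h|Ta\rangle=\int{\rm Re}\,W_2\,|a|^2$.

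We define $V_\Lambda=V-{\rm Re}\,W_2$ and use this potential from now on. Then

$$\big|\langle Ta|h|Ta\rangle\big|=\Big|\int{\rm Re}\,W_2\,|Sa|^2\Big|\le C\Lambda^{-4}\|a\|^2,\qquad\|hTa\|\le C\Lambda^{-2}\|a\| .\tag{A3}$$

Any spinor decomposes as $\psi=Ta+\psi'$, where $a$ is the projection of its lower component onto $\cal Z$. Thus $\|a\|\le\|\psi\|$, and $\psi'=(a_1',a_2')$ has $a_2'\perp{\cal Z}$. We insert Eq. (A1) and

$$\|a_1'\|\le\|a_1'+\Omega^{-1}H_{12}a_2'\|+C\Lambda^{-1}\|a_2'\|_{H^1}$$

into Eq. (3). For large $\Lambda$ this gives $\langle\psi'|h|\psi'\rangle\ge c\|\psi'\|_{H^1}^2$.

The cross term between $Ta$ and $\psi'$ is bounded by Eq. (A3) and the Cauchy–Schwarz inequality. Since $(1-P)\psi=(1-P)\psi'$, we arrive at

$$\langle\psi|h|\psi\rangle\ge-C\Lambda^{-4}\|\psi\|^2+c\|(1-P)\psi\|_{H^1}^2,\qquad PhP\le C\Lambda^{-4}.\tag{A4}$$

### 3. Part (a)

Let $\Phi$ be a normalized state in the range of $\Pi$. Its one-body energy is at most $CN\Lambda^{-4}$.

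Let $\hat a(\mathbf r)$ be the annihilation operator, within the band, for the functional $Ta\mapsto a(\mathbf r)$. By Eq. (A2), it is a bounded multiple of the annihilation operator of a normalized mode.

The Laughlin zeros imply $\hat a(\mathbf r)^2\Phi=0$, and hence also $\hat a(\mathbf r)^2\hat a(\mathbf r')\Phi=0$. This mode is therefore at most singly occupied, both in $\Phi$ and in $\hat a(\mathbf r')\Phi$. It follows that

$$\|\hat a(\mathbf r)\hat a(\mathbf r')\Phi\|^2\le C\|\hat a(\mathbf r')\Phi\|^2\le C^2 .$$

The pair amplitude $\Xi(\mathbf r,\mathbf r')=\hat a(\mathbf r)\hat a(\mathbf r')\Phi$ is a zero mode of $Q$ in both arguments. By Eq. (A2), its derivatives of any fixed order are uniformly bounded as well.

Moreover, $\Xi$ is symmetric and vanishes at $\mathbf r=\mathbf r'$, so its first derivatives vanish there too. For $|\mathbf r-\mathbf r'|<r_0$, Taylor's theorem bounds $\Xi$ by $Cr_0^2$ and its first derivatives by $Cr_0$.

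The operator $S$ is a first-order operator $O(\Lambda^{-1})$ plus a term $O(\Lambda^{-2})$. The pair amplitudes with zero, one and two atoms in the upper dressed state are thus bounded by

$$Cr_0^2,\qquad C(r_0\Lambda^{-1}+\Lambda^{-2}),\qquad C\Lambda^{-2}.\tag{A5}$$

The torus has area $4\pi N/\bar B$, so the interaction energy of $\Phi$ is at most $CN{\cal E}$. This proves $\Pi H\Pi\le CN{\cal E}$.

For any normalized state $\Psi$, Eq. (A4) gives

$$X\equiv\langle H\rangle+CN\Lambda^{-4}\ge\Big\langle\sum_{i<j}v_{ij}\Big\rangle+c\sum_i\|(1-P_i)\Psi\|_{H^1,i}^2,\tag{A6}$$

where the $H^1$ norm refers to atom $i$. In the ground state $X\le CN{\cal E}$, which proves (a).

### 4. Part (b)

Write $\Psi=T^{\otimes N}\Psi'+\Psi_\perp$, with $T^{\otimes N}\Psi'=P^{\otimes N}\Psi$. Since $P$ is bounded from $L^2$ to $H^1$, Eq. (A6) gives $\|\Psi_\perp\|_{H^1,1}^2\le C_NX$.

By Eq. (2) and the triangle inequality, the interaction energy of $T^{\otimes N}\Psi'$ is at most $C_N|\ln r_0|X$. The same bound holds for $\Psi'$, which is its component with all atoms in the lower dressed state.

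The function $\Psi'$ is smooth and even in each relative coordinate, so it differs from its value at coincidence by $O(r_0^2)$ within the range of $v$. Its contact energy is therefore at most $C_N(|\ln r_0|X+r_0^4)$.

By Eq. (A1), the space $\cal Z$ depends continuously on $1/\Lambda\in[0,1/\Lambda_0]$. On its symmetric $N$-fold product, the contact form always has a two-dimensional kernel, by Theorem 2. Compactness then gives a gap $c_N>0$ above that kernel. Hence

$$\|(1-\Pi)\Psi\|^2\le C_N\big(|\ln r_0|X+r_0^4\big),$$

which is the stated lower bound on $H$. By the min–max principle, the two lowest eigenvalues are at most $CN{\cal E}$. This gives the bound on their weight outside the doublet.

### 5. Part (c)

For $V=V_\Lambda$, Eq. (A4) shows that the exact lowest band differs from $T{\cal Z}$ by $O(\Lambda^{-2})$ in $H^1$, and hence in $L^4$. Transferring $\Phi$ to the exact band changes its contact amplitude by $O(\Lambda^{-2})$ in $L^2$. Equation (A5) at coincidence then gives the upper bound.

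For the lower bound, suppose that $\Lambda^4I_\Lambda\to0$ along a sequence. By Eq. (A4), the lowest $N_\phi$ eigenvalues tend to zero. Along a subsequence, the eigenfunctions $(a_1,a_2)$ converge in $H^1$ to $(0,a)$, where the limits $a$ form an orthonormal basis of $\ker Q_\infty$.

The first row of the eigenvalue equation gives

$$\Lambda a_1=-\Big(\omega+\frac{K+o(1)}{\Lambda}\Big)^{-1}H_{12}a_2\;\longrightarrow\;-\omega^{-1}H_{12}a\quad\text{in }L^2 .$$

Here the inverse is uniformly bounded, and it converges strongly to $\omega^{-1}$, as one checks on smooth functions.

We pass to a further subsequence on which these functions converge almost everywhere and the coefficients of the minimizing states converge. The limit is a normalized symmetric state $\Psi$ built from $\ker Q_\infty$.

We apply Fatou's lemma to the components in which atoms 1 and 2 are both lower, or both upper, with all other atoms lower. At $\mathbf r_1=\mathbf r_2$ this yields

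$$\Psi=0,\qquad(H_{12}\otimes H_{12})\Psi=0 .$$

The first equation makes $\Psi$ a Laughlin state of Theorem 2, with $\zeta=z=x+iy$. Locally $\Psi=(z_1-z_2)^2\tilde\Psi$. By the theta function form, $\tilde\Psi$ is nonzero on a dense subset of $\mathbf r_1=\mathbf r_2$.

The second equation reads $(u_x+iu_y)^2\tilde\Psi=0$ there. But $|u_x+iu_y|^2=|\mathbf u|^2+B$, which is positive on an open set because $\bar B>0$. This contradiction proves (c). ∎
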